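\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LE}{\operatorname{LE}}
\newcommand{\PA}{\operatorname{PA}}

\begin{document}

\title{A short proof of the maximum Laplacian energy theorem\\
via an inequality for the smallest eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let \(\PA_{n,\omega}\) be the pineapple graph of order \(n\) and clique
number \(\omega\). Mojallal recently proved that
\(\PA_{n,\,1+\lfloor2n/3\rfloor}\) has the largest Laplacian energy among
connected graphs of order \(n\), uniquely so for \(n>4\). That proof
supplements Brouwer's inequality with Bogdanowicz's theorem on the minimum
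number of spanning trees and a three-parameter analytic estimate. We
replace both supplements by one elementary inequality: the Laplacian
eigenvalues \(\mu_1\ge\dots\ge\mu_n\) of a graph without isolated vertices
satisfy
\[
  \mu_k\sum_{i>k}(1-\mu_i)\le n\qquad(1\le k\le n-1).
\]
This gives short proofs of Mojallal's sharp eigenvalue-sum bound, of the
maximum energy theorem, and of uniqueness. It also extends all three from
connected graphs to graphs without isolated vertices.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Consider a simple graph \(G\) of order \(n\) and size \(m\), whose Laplacian
matrix \(L\) has eigenvalues \(\mu_1\ge\dots\ge\mu_n=0\). Its
\emph{Laplacian energy}, defined by Gutman and Zhou \cite{GZ}, is
\[
  \LE(G)=\sum_{i=1}^n\left|\mu_i-\frac{2m}{n}\right|.
\]
For \(2\le\omega\le n\), the \emph{pineapple} \(\PA_{n,\omega}\) consists of
a clique \(K_\omega\) and \(n-\omega\) further vertices of degree one, all
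adjacent to the same clique vertex. Vinagre, Del-Vecchio, Justo, and
Trevisan \cite{VDJT} conjectured that
\begin{equation}\label{eq:conjecture}
  \LE(G)\le\LE\bigl(\PA_{n,\,1+\lfloor2n/3\rfloor}\bigr)
  \qquad\text{whenever \(G\) is connected.}
\end{equation}

The first results concerned \emph{threshold graphs}, which are built one
vertex at a time, each new vertex being joined to all or to none of its
predecessors. Helmberg and Trevisan \cite{HT15} settled the problem in this
class; see also Das and Mojallal \cite{DM}. For general graphs, Helmberg
and Trevisan \cite{HT17} linked the maximum energy to Brouwer's inequality
\[
  S_k(G):=\mu_1+\dots+\mu_k\le m+\binom{k+1}{2},
\]
which has since been proved by Kothari and Tudose \cite{KT}. That link does
not give \eqref{eq:conjecture}, because it compares \(G\) with a threshold
graph that may have isolated vertices and larger energy than any pineapple.

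Mojallal \cite{Moj} proved \eqref{eq:conjecture}, with uniqueness for
\(n>4\), by establishing a second bound on \(S_k(G)\) for \(k>n/2\)
(Theorem~\ref{thm:CB} below). The difficult case is that of a graph with
slightly fewer edges than \(\PA_{n,k+1}\). There the argument of \cite{Moj}
takes a lower bound on the number of spanning trees from Bogdanowicz's
extremal theorem \cite{Bog} and an upper bound from the Matrix--Tree theorem
and AM--GM. It then compares the two through a logarithmic estimate in three
parameters.

We show that none of these steps is needed. They can be replaced by the
inequality
\begin{equation}\label{eq:tail-intro}
  \mu_k\sum_{i>k}(1-\mu_i)\le n,
\end{equation}
which holds for every graph without isolated vertices. Its proof uses only
the diagonal entries of \(L\) and \(L^2\) and the eigenvalue equation at a
pendant vertex. If \(S_k(G)\) were too large, then the sum in
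\eqref{eq:tail-intro} would be large, and Brouwer's inequality at the
preceding index \(k-1\) would make \(\mu_k\) large as well. Their product
would then exceed \(n\).

The eigenvalue-sum bound, its reformulation in terms of the smallest
eigenvalues, and the plan for deducing \eqref{eq:conjecture} from it are due
to Mojallal. We follow that plan, with shorter computations that need no
separate treatment of small orders or of residues modulo \(3\). Our
contribution is \eqref{eq:tail-intro} and its use with the index \(k-1\).
Distributing a spectral sum over the vertices and estimating each share by
moments is familiar from work on the energy of a vertex \cite{AJ,Gue}, and
the polynomial majorant we use is an instance of the classical
Chebyshev--Markov method. Stars were used to control the Laplacian
eigenvalues below \(1\) by Hedetniemi, Jacobs, and Trevisan \cite{HJT}.

No result of \cite{Moj} is assumed. Like that paper, we quote Brouwer's
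inequality and, for uniqueness only, its equality case \cite{CCYZ,CC}.

Section~\ref{sec:preliminaries} fixes notation and states the results.
Section~\ref{sec:tail} proves \eqref{eq:tail-intro} and the eigenvalue-sum
bound. Section~\ref{sec:energy} deduces the energy theorem, and
Section~\ref{sec:equality} identifies the extremal graphs.

\section{Preliminaries and main results}\label{sec:preliminaries}

Throughout, graphs are finite and simple, with \(n\ge2\) vertices and \(m\)
edges. A vertex is \emph{pendant} if it has degree one. We use the standard
facts that \(0\le\mu_i\le n\) and \(\sum_i\mu_i=2m\); see \cite{BH}.

The numbers \(\mu_i-2m/n\) are nonincreasing and have sum zero. Hence
\(\LE(G)/2\) is the sum of the positive ones, which is the largest partial
sum:
\begin{equation}\label{eq:energy}
  \frac{\LE(G)}2=\max_{1\le k\le n-1}\Bigl(S_k(G)-\frac{2km}{n}\Bigr).
\end{equation}

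For \(1\le k\le n-1\), the pineapple \(\PA_{n,k+1}\) has
\[
  M_{n,k}=\binom{k+1}{2}+n-k-1
\]
edges. It is the join of one vertex with \(K_k\cup(n-k-1)K_1\), so its
Laplacian eigenvalues are \(n\), \(k+1\), \(1\), \(0\), taken \(1\),
\(k-1\), \(n-k-1\), \(1\) times respectively. In particular,
\(S_k(\PA_{n,k+1})=2M_{n,k}-(n-k-1)\). With
\[
  f_n(x):=\frac{2x}{n}M_{n,n-x}-(x-1)
  =1+\frac{x\bigl((n-x)^2+x-2\bigr)}{n}
  \qquad(1\le x\le n-1),
\]
this reads
\begin{equation}\label{eq:pineapple}
  S_k(\PA_{n,k+1})-\frac{2k}{n}M_{n,k}=f_n(n-k).
\end{equation}

\begin{theorem}[Brouwer's inequality; Kothari--Tudose \cite{KT}]
\label{thm:Brouwer}
Every graph \(G\) satisfies \(S_k(G)\le m+\binom{k+1}{2}\) for
\(1\le k\le n\).
\end{theorem}

The next two theorems were proved for connected graphs in \cite{Moj}, where
the easy endpoint \(k=n-1\) is treated separately.

\begin{theorem}[Complementary bound]\label{thm:CB}
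If \(G\) has no isolated vertices and \(n/2<k\le n-1\), then
\begin{equation}\label{eq:CB}
  S_k(G)\le\frac{2k}{n}m+\frac{2(n-k)}{n}M_{n,k}-(n-k-1),
\end{equation}
that is, \(S_k(G)-2km/n\le f_n(n-k)\). The pineapple \(\PA_{n,k+1}\) gives
equality.
\end{theorem}

\begin{theorem}\label{thm:main}
If \(G\) has no isolated vertices, and in particular if \(G\) is connected,
then
\begin{equation}\label{eq:main}
  \LE(G)\le\LE\bigl(\PA_{n,\,1+\lfloor2n/3\rfloor}\bigr)
  =2f_n\bigl(\lceil n/3\rceil\bigr).
\end{equation}
\end{theorem}

\section{Proof of the eigenvalue-sum bound}\label{sec:tail}

We begin with \eqref{eq:tail-intro}, which does not depend on
Theorem~\ref{thm:Brouwer}.

\begin{lemma}\label{lem:tail}
If \(G\) has no isolated vertices and \(1\le k\le n-1\), then
\[
  \mu_k\sum_{i=k+1}^n(1-\mu_i)\le n.
\]
\end{lemma}

\begin{proof}
Put \(\mu=\mu_k\); we may assume \(\mu>0\). Take an orthonormal basis
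\(\phi_1,\dots,\phi_n\) with \(L\phi_i=\mu_i\phi_i\), and give each vertex
\(v\) the weight
\[
  y(v)=\sum_{i>k}(1-\mu_i)\phi_i(v)^2 .
\]
We must show that the total weight is at most \(n/\mu\). If \(v\) has degree
\(\delta\), then \(L_{vv}=\delta\) and \((L^2)_{vv}=\delta^2+\delta\), so
\begin{equation}\label{eq:moments}
  \sum_{i=1}^n(\delta-\mu_i)\phi_i(v)^2=0,
  \qquad
  \sum_{i=1}^n(\delta-\mu_i)^2\phi_i(v)^2=\delta.
\end{equation}
If \(v\) is pendant with neighbor \(u\), the eigenvalue equation at \(v\) is
\begin{equation}\label{eq:pendant}
  \phi_i(u)=(1-\mu_i)\phi_i(v).
\end{equation}

Group each pendant vertex with its neighbor. This partitions \(V(G)\) into
sets \(X\), each consisting of a vertex \(u\) and its \(q\ge0\) pendant
neighbors. Here \(u\) has degree at least \(2\), unless \(X\) is a component
\(K_2\). It suffices to show that the weight \(y(X)\) of each such set is at
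most \((q+1)/\mu\).

\medskip\noindent
\emph{Case 1: \(q=0\).} Let \(\delta\ge2\) be the degree of \(u\), and put
\[
  c=\max\{\delta,\mu\},\qquad
  g(t)=\Bigl(1-\frac t\delta\Bigr)\Bigl(1-\frac tc\Bigr)
  =\frac{(\delta-t)^2+(c-\delta)(\delta-t)}{\delta c}.
\]
For \(t\ge0\) we have \(g(t)\ge1-t\), because \(1/\delta+1/c\le1\). For
\(t\ge\mu\) we have \(g(t)\ge0\), because \(g(t)\) is a square or a product
of two nonpositive factors. Hence, by \eqref{eq:moments},
\begin{equation}\label{eq:nonpendant}
  y(u)\le\sum_{i=1}^n g(\mu_i)\phi_i(u)^2=\frac1c\le\frac1\mu .
\end{equation}
Note that this argument applies to every vertex of degree at least \(2\).

\medskip\noindent
\emph{Case 2: \(1\le q<\mu-1\).} Let \(v\) be a pendant neighbor of \(u\).
The first identity in \eqref{eq:moments} gives
\(y(v)=\sum_{i\le k}(\mu_i-1)\phi_i(v)^2\). Since \(\mu_i\ge\mu>1\) for
\(i\le k\), equation \eqref{eq:pendant} yields
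\begin{equation}\label{eq:transfer}
  (\mu-1)\,y(v)\le\sum_{i\le k}\phi_i(u)^2
  =1-\sum_{i>k}\phi_i(u)^2\le1-y(u).
\end{equation}
If \(X\) is a component \(K_2\), adding the same inequality with \(u\) and
\(v\) exchanged gives \(y(X)\le2/\mu\). Otherwise \eqref{eq:nonpendant}
holds, and
\[
  y(X)\le y(u)+\frac{q}{\mu-1}\bigl(1-y(u)\bigr)\le\frac{q+1}{\mu},
\]
since the middle expression increases with \(y(u)\) and equals
\((q+1)/\mu\) at \(y(u)=1/\mu\).

\medskip\noindent
\emph{Case 3: \(q\ge1\) and \(q\ge\mu-1\).} We claim that, for every \(i\),
\begin{equation}\label{eq:star}
  (1-\mu_i)\sum_{v\in X}\phi_i(v)^2
  \le\frac1{q+1}\Bigl(\sum_{v\in X}\phi_i(v)\Bigr)^2 .
\end{equation}
This is trivial unless \(w=1-\mu_i\) lies in \((0,1]\). In that case
\eqref{eq:pendant} shows that \(\phi_i\) has a common value \(a\) on the
pendant neighbors of \(u\), and the value \(wa\) at \(u\). So
\eqref{eq:star} says that \(w(q+1)(q+w^2)a^2\le(q+w)^2a^2\), which holds
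because \(w(q+1)\) and \(q+w^2\) are both at most \(q+w\). Summing
\eqref{eq:star} over \(i>k\) and applying Bessel's inequality to the
indicator vector of \(X\), we obtain \(y(X)\le1\le(q+1)/\mu\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CB}]
Equality for the pineapple is \eqref{eq:pineapple}. Set
\[
  r=n-k-1,\qquad s=\frac{2(r+1)}{n},\qquad d=M_{n,k}-m,\qquad
  \varepsilon=r-\sum_{i>k}\mu_i .
\]
Then \(0<s<1\) and \(S_k(G)=2m-r+\varepsilon\). In this notation the bound
\eqref{eq:CB} is \(\varepsilon\le sd\), while Brouwer's inequality at the
index \(k\) is \(\varepsilon\le d\). This settles the case \(d\le0\), with
strict inequality when \(d<0\).

Let \(d\ge1\). We show that \(\varepsilon<sd\). Suppose instead that
\(\varepsilon\ge sd\). Then \(s\le\varepsilon\le r\), and in particular
\(r\ge1\). Brouwer's inequality at the index \(k-1\ge1\) gives
\[
  \mu_k=S_k(G)-S_{k-1}(G)\ge m-r+\varepsilon-\binom k2
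  =k-d+\varepsilon\ge k-(1-s)d .
\]
Substituting \(k=\frac n2(2-s)\) and
\(d\le\frac{\varepsilon}{s}=\frac n2\cdot\frac{\varepsilon}{r+1}\), we get
\begin{equation}\label{eq:gap}
  \mu_k\ge\frac n2\left[1+(1-s)\Bigl(1-\frac{\varepsilon}{r+1}\Bigr)\right]
  >\frac n2 .
\end{equation}
Lemma~\ref{lem:tail} says that \((1+\varepsilon)\mu_k\le n\), so
\(\varepsilon<1\). Now use \(s\le\varepsilon\) and \(r\ge1\) in
\eqref{eq:gap}:
\[
  n\ge(1+\varepsilon)\mu_k
  \ge\frac n2(1+\varepsilon)
  \left[1+(1-\varepsilon)\Bigl(1-\frac\varepsilon2\Bigr)\right]
  =n+\frac n4\,\varepsilon(1-\varepsilon)^2>n .
\]
This contradiction completes the proof.
\end{proof}

\section{Maximum Laplacian energy}\label{sec:energy}

Put \(x_0=\lceil n/3\rceil\), so that \(n-x_0=\lfloor2n/3\rfloor\).

\begin{lemma}\label{lem:optimum}
On \(\{1,\dots,n-1\}\), the function \(f_n\) attains its maximum at
\(x_0\). If \(n\ne4\), it does so only there.
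\end{lemma}

\begin{proof}
For \(1\le x\le n-2\), expansion gives
\[
  n\bigl(f_n(x+1)-f_n(x)\bigr)=(n-3x)(n-x-2)-x .
\]
If \(x\ge x_0\), the right side is negative. If \(x<x_0\), then
\(n\ge3x+1\), so the right side is at least \(n-2x-2\ge x-1\ge0\). It can
then vanish only for \(x=1\) and \(n=4\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For \(n/2<k\le n-1\), Theorem~\ref{thm:CB} gives
\(S_k(G)-2km/n\le f_n(n-k)\). For \(1\le k\le n/2\), Brouwer's inequality
and the bound \(S_k(G)\le kn\) give
\begin{align}
  S_k(G)-\frac{2km}{n}
  &=\frac{2k}{n}\bigl(S_k(G)-m\bigr)+\Bigl(1-\frac{2k}{n}\Bigr)S_k(G)
  \notag\\
  &\le\frac{k^2(k+1)}{n}+k(n-2k)
  =f_n(k)-\Bigl(1-\frac{2k}{n}\Bigr).
  \label{eq:low}
\end{align}
Thus \(\LE(G)\le2f_n(x_0)\) by \eqref{eq:energy} and
Lemma~\ref{lem:optimum}. This bound applies in particular to
\(\PA_{n,\,1+\lfloor2n/3\rfloor}\). For that graph, \eqref{eq:energy} and
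\eqref{eq:pineapple} with \(k=n-x_0\) give the reverse inequality.
\end{proof}

\section{Equality and uniqueness}\label{sec:equality}

Here we also use a theorem of Cai, Chen, Yang, and Zhang \cite{CCYZ} and of
Cui and Chen \cite{CC}: for \(1\le k\le n-1\), a graph satisfies
\(S_k(G)=m+\binom{k+1}{2}\) exactly when it is a threshold graph with clique
number \(k+1\).

\begin{theorem}\label{thm:uniqueness}
Let \(G\) have no isolated vertices.
\begin{enumerate}
\item[\textup{(i)}] For \(n/2<k\le n-1\), equality holds in \eqref{eq:CB} if
and only if \(G\cong\PA_{n,k+1}\).
\item[\textup{(ii)}] For \(n>4\), equality holds in \eqref{eq:main} if and
only if \(G\cong\PA_{n,\,1+\lfloor2n/3\rfloor}\).
\end{enumerate}
\end{theorem}

\begin{proof}
Only necessity remains to be proved.

(i) The proof of Theorem~\ref{thm:CB} gives strict inequality when
\(d\ne0\). Equality therefore forces \(d=\varepsilon=0\), which means that
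\(m=M_{n,k}\) and that Brouwer's inequality is tight at \(k\). So \(G\) is a
threshold graph with a maximum clique \(K\) of order \(k+1\). The last
vertex \(u\) in its construction is not isolated, so it is adjacent to all
other vertices, and hence lies in \(K\). The edges inside \(K\) and the
edges at \(u\) form a copy of \(\PA_{n,k+1}\). Since \(m=M_{n,k}\), there
are no others.

(ii) Suppose that \(\LE(G)=2f_n(x_0)\), and let \(k\) attain the maximum in
\eqref{eq:energy}. If \(k\le n/2\), then \eqref{eq:low} and
Lemma~\ref{lem:optimum} force both \(k=n/2\) and \(k=x_0\). This is
impossible, since \(x_0\le(n+2)/3<n/2\). Hence \(k>n/2\), and
\[
  f_n(x_0)=S_k(G)-\frac{2km}{n}\le f_n(n-k)\le f_n(x_0).
\]
Thus equality holds in \eqref{eq:CB}, and \(k=n-x_0=\lfloor2n/3\rfloor\) by
Lemma~\ref{lem:optimum}. Part (i) finishes the proof.
\end{proof}

\begin{remark}
As observed in \cite{Moj}, uniqueness fails at \(n=4\), where
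\(\PA_{4,3}\), \(K_4-e\), and \(K_4\) share the energy \(6\). Isolated
vertices cannot be allowed in Theorem~\ref{thm:main}, since
\(\LE(K_4\cup K_1)=48/5\) exceeds \(\LE(\PA_{5,4})=46/5\).
\end{remark}

\end{document}
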